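# Algebras of the capacity monad: a short proof by barycentres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nykyforchyn and Repovš proved that the algebras of the capacity monad on compacta are the (max, min)-idempotent biconvex compacta, and that their morphisms are the continuous biaffine maps. We give a short direct proof. Beyond the existence of the monad and elementary topology, it uses only Stone's prime filter theorem. It also shows that every biconvex compactum embeds biaffinely in a cube, which answers the question at the end of their paper.

## 1. Previous work and what is new

The theorem is due to Nykyforchyn and Repovš [1, Theorems 3.1 and 3.2]. Their proof uses four substantial inputs:

1. The description of the algebras and morphisms of the possibility and necessity submonads $M_\cup$ and $M_\cap$ [1, §2]. This in turn uses the continuity of suprema on the hyperspace of a Lawson semilattice.
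2. Radul's description of the algebras of the inclusion hyperspace monad [6].
3. The theorem of Hlushak and Nykyforchyn that the multiplication maps both $M_\cup M_\cap X$ and $M_\cap M_\cup X$ onto the space $MX$ of all capacities [5].
4. Complete distributivity of Lawson lattices.

They construct two candidate structure maps by passing to quotients, and obtain the algebra law by diagram chases reaching $M^3X$. The same authors later extended the theorem to lattice-valued capacities [2]. I have seen only the abstract of [2], so my comparison is with [1], the simplest earlier proof I know.

**What is new.** The proof below uses none of these four inputs. We observe that a biconvex compactum is just a Lawson lattice with a monotone path from bottom to top. We embed it in a cube and write down the structure map coordinate by coordinate. One density lemma then gives the algebra law, uniqueness and the description of morphisms. The embedding answers [1, Question 3.5], to which I know no earlier answer.

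**Borrowed ideas.** The plan follows the familiar barycentre approach to Świrszcz's theorem on probability measures [10]. Brydun and Zarichnyi [9, §6] use barycentres and density for max-min convex subsets of $\mathbb R^\tau$. The Sugeno integral was used to represent the capacity monad in [3, 7], and Radul proved a related separation property of its algebras in [8]. Lemma 2 adapts the two-point argument from the lattice Stone–Weierstrass theorem. Lemma 3 is classical (see [11, 12]), but we prove it in full.

The main proof occupies Sections 2–5. An appendix, which that proof does not use, treats the companion theorem of [1] on possibility capacities.

## 2. Definitions and statement

Compacta are nonempty compact Hausdorff spaces, and $I=[0,1]$. Neighbourhoods need not be open.

### The monad

A *capacity* on a compactum $X$ is a monotone function $c$ from the closed subsets of $X$ to $I$, with $c(\varnothing)=0$ and $c(X)=1$. It is required to be upper semicontinuous: if $c(F)<a$, there is an open $U\supset F$ such that $c(K)<a$ for all closed $K\subset U$.

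For open $U$ put $c(U)=\sup\{c(K):K\subset U \text{ closed}\}$. The space $MX$ of capacities has the subbase
$$\{c:c(F)<a\},\qquad \{c:c(U)>a\}\qquad(F\text{ closed},\ U\text{ open},\ a\in\mathbb R).$$
By [4], $MX$ is a compactum, and the following formulas define a monad $\mathbb M=(M,\eta,\mu)$ on compacta:
$$Mf(c)(F)=c(f^{-1}F),\qquad \eta(x)=\delta_x,$$
$$\mu(\mathcal C)(F)=\sup\bigl\{t\in I:\mathcal C\{c:c(F)\ge t\}\ge t\bigr\}.$$
Here the *Dirac capacity* $\delta_x$ has value $1$ on sets containing $x$ and $0$ on the others. In particular $Mf(\delta_x)=\delta_{f(x)}$ and $\mu(\delta_c)=c$.

An *$\mathbb M$-algebra structure* on $X$ is a continuous map $\xi:MX\to X$ with $\xi(\delta_x)=x$ and $\xi\circ\mu=\xi\circ M\xi$. A *morphism* $(X,\xi)\to(X',\xi')$ is a continuous map $f$ with $f\circ\xi=\xi'\circ Mf$.

### Biconvex compacta

A *Lawson lattice* is a compactum with continuous distributive lattice operations in which each point has a neighbourhood base of $\vee$-subsemilattices and one of $\wedge$-subsemilattices. (By Lemma 3, requiring a base of open sublattices gives the same notion.)

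Its order is closed. Every nonempty closed $\wedge$-subsemilattice $A$ has a least element, since the closed sets $\{x\in A:x\le a\}$, $a\in A$, have the finite intersection property. The dual statement also holds. In particular there are a bottom $0$ and a top $1$.

In [1], a *(max, min)-idempotent biconvex compactum* is a Lawson lattice $X$ with two continuous actions $\otimes,\oplus:I\times X\to X$ subject to the following axioms.

- $(X,\vee,\otimes)$ is a semimodule over $(I,\vee,\wedge)$. That is, $\otimes$ preserves $\vee$ in each variable, $(\alpha\wedge\beta)\otimes x=\alpha\otimes(\beta\otimes x)$, $1\otimes x=x$ and $0\otimes x=0$.
- $(\alpha\otimes x)\wedge y=\alpha\otimes(x\wedge y)$.
- $\alpha\otimes(\beta\oplus x)=(\alpha\wedge\beta)\oplus(\alpha\otimes x)$.
- The duals of these hold, obtained by exchanging $\vee\leftrightarrow\wedge$, $\otimes\leftrightarrow\oplus$ and $0\leftrightarrow1$.

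**Reduction to a path.** Put $e(\alpha)=\alpha\otimes1$. The third axiom with $\beta=1$, $x=0$ gives $e(\alpha)=\alpha\oplus0$. The second axiom with $x=1$, and its dual with $x=0$, now give
$$\alpha\otimes y=e(\alpha)\wedge y,\qquad \alpha\oplus y=e(\alpha)\vee y.$$
The map $e:I\to X$ is continuous and nondecreasing, with $e(0)=0$ and $e(1)=1$. Conversely, any such path preserves $\vee$ and $\wedge$ because $I$ is a chain. The displayed formulas then define actions that satisfy all the axioms, by distributivity.

So **a biconvex compactum is a Lawson lattice with a continuous nondecreasing path $e$ from $0$ to $1$.**

Theorem 3.1 of [1] also describes the structure by a Lawson lattice and two continuous maps $p,m:I\to X$. Here $p$ preserves $\vee$ and $1$, $m$ preserves $\wedge$ and $0$, and
$$m(\alpha)\wedge p(\beta)=p(\alpha\wedge\beta),\qquad m(\alpha)\vee p(\beta)=m(\alpha\vee\beta).$$
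Taking $\beta=1$ in the first equation gives $m=p$. These data are therefore again exactly a path $e=m=p$.

The *combinations* of a biconvex compactum are the operations
$$x\vee_\alpha y=x\vee(e(\alpha)\wedge y),\qquad x\wedge_\alpha y=x\wedge(e(\alpha)\vee y)\qquad(\alpha\in I).$$
We write $*$ for any one of them. They determine the structure, since $\vee=\vee_1$, $\wedge=\wedge_0$ and $e(\alpha)=0\vee_\alpha1$.

A map is *biaffine* if it preserves all combinations. A subset is *biconvex* if it is closed under them. Since $x\wedge y\le x*y\le x\vee y$, every order-convex sublattice is biconvex.

A *cube* is a product lattice $I^H$ with the path $e=(\varphi_h)_{h\in H}$, where each $\varphi_h:I\to I$ is a continuous nondecreasing surjection.

> **Theorem.**
>
> **(a)** For every compactum $X$, the formulas
> $$x\vee_\alpha y=\xi\bigl(\delta_x\vee(\alpha\wedge\delta_y)\bigr),\qquad x\wedge_\alpha y=\xi\bigl(\delta_x\wedge(\alpha\vee\delta_y)\bigr),\tag{1}$$
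> with pointwise operations on the right, give a bijection between $\mathbb M$-algebra structures and biconvex structures on $X$.
>
> **(b)** A continuous map between $\mathbb M$-algebras is a morphism if and only if it is biaffine. Thus the two categories are isomorphic.
>
> **(c)** Every biconvex compactum embeds topologically and biaffinely in a cube. In particular, it has a base of open biconvex sets.

Parts (a) and (b), together with local biconvexity, are the theorem of [1]. The embedding in (c) answers its question.

## 3. The space of capacities

For a nonincreasing function $g:I\to I$ put
$$S(g)=\sup\{t\in I:g(t)\ge t\}.$$
The set in braces is an initial segment of $I$. Pointwise maxima and minima of functions correspond to unions and intersections of these segments. Hence
$$S(g\vee g')=S(g)\vee S(g'),\qquad S(g\wedge g')=S(g)\wedge S(g'),\qquad S(\alpha)=\alpha\tag{2}$$
for all nonincreasing $g,g'$ and all constants $\alpha$.

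**Lemma 1.** *For every compactum $X$, the space $MX$ is a biconvex compactum with*
$$(c\vee_\alpha d)(F)=c(F)\vee(\alpha\wedge d(F)),\qquad (c\wedge_\alpha d)(F)=c(F)\wedge(\alpha\vee d(F)).\tag{3}$$
*It has a base of open biconvex sets. The maps $Mf$ and $\mu$ are biaffine.*

*Proof.* Capacities form a distributive lattice under pointwise maximum and minimum. Let $e(\alpha)$ be the capacity with value $\alpha$ on every closed set other than $\varnothing$ and $X$. Then $e$ is nondecreasing, runs from bottom to top, and gives (3).

The closed subsets of an open set are directed by inclusion, so $\vee$ and $\wedge$ are also computed pointwise on open sets. Moreover $e(\alpha)(U)=\alpha$ for open $U\ne\varnothing,X$. Thus the preimages of subbasic sets under $\vee$, $\wedge$ and $e$ are open. The subbasic sets are order-convex sublattices, so their finite intersections form a base of biconvex sets.

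By (3), $Mf$ is biaffine. Finally, $\mu(\mathcal C)(F)=S(g)$ for $g(t)=\mathcal C\{c:c(F)\ge t\}$, so $\mu$ is biaffine by (2) and (3). ∎

**Lemma 2 (density).** *Every biconvex set $D\subset MX$ containing the Dirac capacities is dense. Consequently, two continuous biaffine maps from $MX$ to a biconvex compactum are equal if they agree on the Dirac capacities.*

*Proof.* Fix $c\in MX$. For any closed sets $F,K\subset X$ there is $d\in D$ with
$$d(F)\le c(F),\qquad d(K)\ge c(K).\tag{4}$$
If $K\not\subset F$, take $d=\delta_x$ with $x\in K\setminus F$. If $K\subset F$, take $d=\delta_x\wedge_{c(K)}\delta_y$ with $x\in K$ and $y\notin F$. Then $x\in K$ gives $d(K)\ge c(K)$, and $y\notin F$ gives $d(F)\le c(K)\le c(F)$. (If $K=\varnothing$ or $F=X$, the corresponding inequality in (4) is automatic, and the corresponding point may be chosen arbitrarily.)

By the definition of the topology, every neighbourhood of $c$ contains a set
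$$\{d:\ d(F_i)\le c(F_i)\text{ and }d(K_j)\ge c(K_j)\text{ for all }i,j\},$$
where $(F_i)$ and $(K_j)$ are finite nonempty families of closed sets. Choose $d_{ij}\in D$ satisfying (4) for $F_i$ and $K_j$. Then $\bigvee_j\bigwedge_i d_{ij}$ lies both in this set and in $D$.

For the last assertion, the set on which the two maps agree is closed and biconvex. ∎

## 4. The embedding and the barycentre

A *filter* in a lattice is a nonempty upper set closed under $\wedge$, and an *ideal* is the dual notion. A filter is *prime* if its complement is an ideal. We use Stone's theorem [13]: *in a distributive lattice, a filter disjoint from an ideal is contained in a prime filter disjoint from that ideal.*

**Lemma 3 (separation).** *If $a\not\le b$ in a Lawson lattice $X$, there is a continuous lattice homomorphism $h:X\to I$ with $h(a)=1$ and $h(b)=0$.*

*Proof.* We follow the proof of Urysohn's lemma. By continuity of the operations, closures of filters are filters and closures of ideals are ideals. The substitute for normality is:

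> If a closed filter $A$ and a closed ideal $B$ are disjoint, there is a prime filter $P$ with $A\subset\operatorname{int}P$ and $\overline P\cap B=\varnothing$.

To prove this, let $u=\min A$ and $v=\max B$, so that $u\not\le v$. Since the order is closed, there are neighbourhoods $V$ of $u$ and $W$ of $v$ such that no point of $V$ lies below a point of $W$. We may take $V$ closed under $\wedge$ and $W$ closed under $\vee$. The upper set generated by $V$ and the lower set generated by $W$ are then a disjoint filter and ideal. Stone's theorem gives a prime filter $P\supset V$ missing $W$. The filter $\overline P$ omits $v$, so it misses $B$. The ideal $\overline{X\setminus P}$ omits $u$, so it misses $A$. This proves the claim.

Start with $P_1=\{x:x\ge a\}$ and $P_0=\{x:x\not\le b\}$. For consecutive dyadic rationals $r<s$ at each stage, obtain $P_{(r+s)/2}$ by applying the claim to $A=\overline{P_s}$ and $B=\overline{X\setminus P_r}$. This gives prime filters $P_r$ for all dyadic $r\in(0,1)$, with $\overline{P_s}\subset\operatorname{int}P_r$ whenever $r<s$.

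With $r$ ranging over the dyadic rationals in $(0,1)$, put $h(x)=\sup\{r:x\in P_r\}$, where $\sup\varnothing=0$. Then $h(a)=1$ and $h(b)=0$. The map $h$ is continuous because, for $t\in I$,
$$\{h>t\}=\bigcup_{r>t}\operatorname{int}P_r,\qquad \{h<t\}=\bigcup_{r<t}\bigl(X\setminus\overline{P_r}\bigr).$$
Since the $P_r$ are nested prime filters, the map $x\mapsto\{r:x\in P_r\}$ turns joins and meets into unions and intersections of initial segments. So $h$ preserves $\vee$ and $\wedge$. ∎

**Proof of (c).** Let $X$ be a biconvex compactum, and let $H$ be the set of continuous lattice homomorphisms $X\to I$ preserving $0$ and $1$. Make $I^H$ a cube by putting $\varphi_h=h\circ e$.

The continuous map $x\mapsto(h(x))_{h\in H}$ is injective by Lemma 3, so it is a topological embedding. It preserves $\vee$, $\wedge$ and the path, so it is biaffine. The preimages of the basic open boxes, whose sides are intervals, form a base of biconvex sets. ∎

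**Lemma 4 (barycentre).** *For every biconvex compactum $X$ there is exactly one continuous biaffine map $\xi:MX\to X$ with $\xi(\delta_x)=x$ for all $x$.*

*Proof.* Uniqueness follows from Lemma 2. For existence, regard $X$ as a closed biconvex subset of the cube $I^H$ above. Define $\xi:MX\to I^H$ by the Sugeno integrals
$$\xi(c)_h=S(g_{c,h}),\qquad g_{c,h}(t)=\varphi_h\bigl(c\{x\in X:h(x)\ge t\}\bigr).$$

*Dirac capacities.* The function $g_{\delta_x,h}$ is the indicator of $[0,h(x)]$. Thus $\xi(\delta_x)=x$.

*Biaffinity.* The monotone map $\varphi_h$ preserves maxima and minima. So (2) and (3) give
$$\xi(c\vee_\alpha d)_h=\xi(c)_h\vee\bigl(\varphi_h(\alpha)\wedge\xi(d)_h\bigr),$$
and likewise for $\wedge_\alpha$.

*Continuity.* For any nonincreasing $g$, the definition of $S$ gives, in terms of one-sided limits,
$$S(g)>t\iff g(t+)>t\quad(0\le t<1),$$
$$S(g)<t\iff g(t-)<t\quad(0<t\le1).$$
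By compactness, each closed subset of $\{h>t\}$ lies in $\{h\ge s\}$ for some $s>t$. Since $\varphi_h$ is continuous, this gives $g_{c,h}(t+)=\varphi_h(c\{h>t\})$. Likewise, each open set containing $\{h\ge t\}$ contains $\{h\ge s\}$ for some $s<t$. Upper semicontinuity of $c$ then gives $g_{c,h}(t-)=\varphi_h(c\{h\ge t\})$. Therefore
$$\xi(c)_h>t\iff\varphi_h(c\{h>t\})>t,\qquad \xi(c)_h<t\iff\varphi_h(c\{h\ge t\})<t.$$
As $\varphi_h$ is continuous and nondecreasing, both conditions define subbasic open subsets of $MX$.

*Range.* The set $\xi^{-1}(X)$ is closed and biconvex, and contains the Dirac capacities. By Lemma 2 it is all of $MX$. ∎

## 5. Proof of (a) and (b)

By (3), the formulas (1) say that $x*y=\xi(\delta_x*\delta_y)$ for every combination $*$.

**From a biconvex structure to an algebra.** Take $\xi$ from Lemma 4. The maps $\xi\circ\mu$ and $\xi\circ M\xi$ from $M(MX)$ to $X$ are continuous and biaffine, by Lemma 1. Both send $\delta_c$ to $\xi(c)$, so they are equal by Lemma 2. Thus $\xi$ is an algebra structure. It satisfies (1) because it is biaffine.

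**From an algebra to a biconvex structure.** Given an algebra structure $\xi$, define operations on $X$ by $x*y=\xi(\delta_x*\delta_y)$. They are jointly continuous in $x$, $\alpha$ and $y$. Since $\mu$ and $M\xi$ are biaffine, for $c,d\in MX$ we have
$$\xi(c*d)=\xi\bigl(\mu(\delta_c*\delta_d)\bigr)=\xi\bigl(M\xi(\delta_c*\delta_d)\bigr)=\xi(\delta_{\xi(c)}*\delta_{\xi(d)})=\xi(c)*\xi(d).\tag{5}$$

The map $\xi$ is onto. So $X$, with $\vee=\vee_1$ and $\wedge=\wedge_0$, is a homomorphic image of the distributive lattice $MX$, and is itself a distributive lattice. The path $e=\xi\circ e_{MX}$ is continuous and nondecreasing, and runs from bottom to top. Applying $\xi$ to
$$\delta_x\vee_\alpha\delta_y=\delta_x\vee(e_{MX}(\alpha)\wedge\delta_y)$$
and to its dual shows that our operations are the combinations determined by $e$.

It remains to check the Lawson property. Let $U$ be an open neighbourhood of $x\in X$. By Lemma 1 there is an open biconvex set $O$ with $\delta_x\in O\subset\xi^{-1}(U)$. Then $\xi(O)\subset U$ is biconvex by (5), and it contains the open neighbourhood $\eta^{-1}(O)$ of $x$. So $X$ is a biconvex compactum.

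**The constructions are inverse.** Starting from a biconvex structure, (1) recovers its combinations and hence the structure. Starting from an algebra structure $\xi$, equation (5) shows that $\xi$ is the unique map of Lemma 4. This proves (a).

**Morphisms.** Let $(X,\xi)$ and $(X',\xi')$ be algebras, and let $f:X\to X'$ be continuous. If $f$ is a morphism, then
$$f(x*y)=f\bigl(\xi(\delta_x*\delta_y)\bigr)=\xi'\bigl(\delta_{f(x)}*\delta_{f(y)}\bigr)=f(x)*f(y).$$
Conversely, if $f$ is biaffine, then $f\circ\xi$ and $\xi'\circ Mf$ are continuous biaffine maps sending $\delta_x$ to $f(x)$. They are equal by Lemma 2. This proves (b) and completes the proof of the theorem. ∎

## Appendix. Possibility capacities

The same scheme gives the companion result [1, Theorems 2.1 and 2.2].

The capacities satisfying $c(F\cup K)=c(F)\vee c(K)$ form closed subspaces $M_\cup X\subset MX$, which define a submonad $\mathbb M_\cup$ [5]. Write $c(z)=c(\{z\})$. For these capacities, upper semicontinuity and a finite cover give $c(K)=\max_{z\in K}c(z)$ for every nonempty closed $K$.

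A *(max, min)-idempotent convex compactum* is a compactum with a continuous operation $(x,\alpha,y)\mapsto x\vee_\alpha y$ satisfying
$$x\vee_\alpha x=x,\qquad x\vee_0y=x,\qquad x\vee_1y=y\vee_1x,$$
$$(x\vee_\alpha y)\vee_\beta z=(x\vee_\beta z)\vee_\alpha y,\qquad x\vee_\alpha(y\vee_\beta z)=(x\vee_\alpha y)\vee_{\alpha\wedge\beta}z.$$
Each point is also required to have a neighbourhood base of subsemilattices for $\vee=\vee_1$. *Affine* maps and *convex* sets are defined using the operations $\vee_\alpha$.

**Proposition.** *The first formula in (1) gives an isomorphism between the category of $\mathbb M_\cup$-algebras and the category of these convex compacta with continuous affine maps. Every point of such a compactum has a base of convex neighbourhoods.*

*Proof.* Section 5 applies with only the operations $\vee_\alpha$: the five identities pass to $X$ by (5), and the sets $\xi(O)$ are convex neighbourhoods. So it suffices to prove the analogues of Lemmas 1, 2 and 4.

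The analogue of Lemma 1 holds because $M_\cup X$ is convex in $MX$, the five identities hold pointwise, and the monad is given by the same formulas.

For density, take $c\in M_\cup X$ and nonempty closed sets $K_0=X,K_1,\dots,K_n$. Choose $z_j\in K_j$ with $c(z_j)=c(K_j)$. Then $d=\bigvee_j(\delta_{z_0}\vee_{c(z_j)}\delta_{z_j})$ satisfies $d\le c$ and $d(K_j)=c(K_j)$ for all $j$. Every neighbourhood of $c$ contains such a $d$.

For the barycentre, let $X$ be a convex compactum. The first and fourth identities give $y\le y\vee_\beta u$. The fifth gives $w\vee(y\vee_\gamma v)=w\vee_\gamma v$ for $w\ge y$, and hence
$$y\vee_\beta(u\vee_\alpha v)=(y\vee_\beta u)\vee(y\vee_{\beta\wedge\alpha}v).$$
Taking $u=v$ shows that $y\vee_\beta u$ is nondecreasing in $\beta$.

Let $D\subset M_\cup X\times X$ be generated from the pairs $(\delta_z,z)$ by the coordinatewise operations $\vee_\alpha$. By induction using the last two facts, every $(d,u)\in D$ satisfies
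$$y\vee_\beta u=\bigvee_{z\in X}\bigl(y\vee_{\beta\wedge d(z)}z\bigr)\qquad(y\in X,\ \beta\in I),\tag{6}$$
where all but finitely many terms equal $y$.

The set $\overline D$ is compact and convex, and by density it projects onto $M_\cup X$. If it is the graph of a map, that map is continuous and affine and sends $\delta_z$ to $z$, as required. So let $(c,x),(c,y)\in\overline D$. We must show $x=y$.

Suppose $\alpha<c(z)$. Approximating $(c,y)$ gives pairs $(d,u)\in D$ and points $z'$ with $d(z')>\alpha$ and $(u,z')$ arbitrarily close to $(y,z)$. Formula (6), with $u$ in place of $y$ and $\beta=1$, gives $u\vee_\alpha z'=u$. By continuity and the second identity,
$$y\vee_\alpha z=y\qquad\text{whenever }\alpha\le c(z).$$

Now let $V$ be a neighbourhood of $y$ that is a subsemilattice. By the tube lemma and upper semicontinuity, each $z\in X$ has a closed neighbourhood $F$ and a real number $a>c(F)$ such that $y\vee_\alpha z'\in V$ for all $z'\in F$ and all $\alpha\in I$ with $\alpha<a$. Choose finitely many such pairs $(F_i,a_i)$ with the $F_i$ covering $X$.

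If $(d,u)\in D$ and $d(F_i)<a_i$ for all $i$, then (6) gives $y\vee u\in V$. Approximating $(c,x)$ yields $y\vee x\in\overline V$. Since $V$ is arbitrarily small, $x\le y$. By symmetry, $x=y$. ∎
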